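# Metric-Affine Gravity with Arbitrary Torsion and Non-metricity Dependence: All Branches and Their Metric Equivalents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Metric-Affine Gravity whose Lagrangian is a general function of the scalar curvature, the Holst term, torsion and non-metricity. We make no assumption that the connection equations are non-degenerate. For any such Lagrangian built from algebraic functions, exponentials and logarithms, we show that there is a finite list of metric theories with at most two scalars such that every solution, locally on a dense open set, solves one of them. Without the Holst term the list consists of k-essence, mimetic gravity and General Relativity, and every k-essence theory occurs. For $f(R)$ plus all quadratic invariants of either parity we classify the vacuum solutions globally, for all values of the couplings. The known Scalar-Tensor equivalence misses Einstein branches that exist on an open set of couplings. We give the necessary and sufficient condition for it to hold, and the exact set of kinetic couplings that arise.

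## I. Introduction

In Metric-Affine Gravity (MAG) the connection is independent of the metric, so spacetime carries torsion and non-metricity as well as curvature [1]. This extra structure need not bring extra dynamics. In vacuum, Metric-Affine $f(R)$ gravity reduces to General Relativity (GR) with a cosmological constant [2]. Iosifidis [3] showed that adding the 11 parity-even quadratic invariants of torsion and non-metricity changes this. Assuming that the traces of the connection equations form an invertible system, he obtained a metric Scalar-Tensor theory. He also asked what happens when the Holst term and the parity-odd invariants are included.

Several related reductions are known. A scalar coupled to all quadratic invariants was treated in [4,5], and the poles of the resulting kinetic function were studied in [6,7]. The role of projective symmetry was classified in [8]. Nonlinear functions of the Holst term were considered in [9,10], and the two-scalar sector of Poincaré gauge gravity in [11]. It is also known that non-Riemannian geometry can produce k-essence in particular models [12,13]. The most general of the quadratic reductions, Ref. [5], eliminates the connection on the generic non-degenerate branch.

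Two questions remain. The first is what happens when the connection equations degenerate. This cannot be dismissed as a tuning of couplings, because their coefficients depend on $f'(R)$, which is a field. The second is whether the reduction survives when torsion and non-metricity enter non-quadratically, as in the vacuum $F(R,T,Q)$ theories of [14].

We answer both. Theorem 1 classifies all vacuum solutions of the quadratic theory, including the parity-odd terms. Theorem 2 gives the reduction for a general function $F(R,H,N)$ of the scalar curvature, the Holst term and the distortion, on all branches. Theorem 3 shows that every k-essence theory is obtained in this way. To our knowledge these three results are new.

## II. The setup

We use the conventions of [3], with mostly plus signature. Spacetime is $n$-dimensional, connected, oriented and time-oriented, and all fields are smooth. "Invariant" means invariant under $SO(1,n-1)$. A tilde marks Levi-Civita quantities.

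The distortion $N^\lambda{}_{\mu\nu}=\Gamma^\lambda{}_{\mu\nu}-\tilde\Gamma^\lambda{}_{\mu\nu}$ is equivalent to torsion and non-metricity, since
$$S_{\mu\nu\alpha}=N_{\alpha[\mu\nu]},\qquad Q_{\nu\alpha\mu}=2N_{(\alpha\mu)\nu}.$$
The scalar curvature and, for $n=4$, the Holst term $H=\frac12\epsilon^{\mu\nu\alpha\beta}R_{\mu\nu\alpha\beta}$ expand as
$$R=\tilde R+\tilde\nabla\cdot B+J,\qquad H=\tilde\nabla\cdot B_H+J_H, \tag{1}$$
where
$$B^\mu=N^{\mu\nu}{}_\nu-N^{\nu\mu}{}_\nu,\qquad J=N_{\mu\nu}{}^{\nu}N^{\rho\mu}{}_\rho-N_{\alpha\mu\nu}N^{\mu\nu\alpha},$$
$$B_H^\alpha=\epsilon^{\mu\nu\alpha\beta}N_{\mu\nu\beta},\qquad J_H=\epsilon^{\mu\nu\alpha\beta}N_{\mu\rho\alpha}N^\rho{}_{\nu\beta}.$$
A term linear in $H$ with constant coefficient is therefore a parity-odd quadratic invariant, up to a divergence.

For $n\ge4$ we split the distortion into vectors and a traceless part (cf. [1]):
$$N_{\alpha\mu\nu}=g_{\alpha\mu}x_\nu+g_{\alpha\nu}(\hat w-\hat v)_\mu+g_{\mu\nu}(\hat w+\hat v)_\alpha+\tfrac1{\sqrt6}\epsilon_{\alpha\mu\nu\rho}t^\rho+\mathcal T_{\alpha\mu\nu}. \tag{2}$$
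The axial vector $t$ is present only for $n=4$, and in that case $\mathcal T$ has no totally antisymmetric part. Set
$$c=\frac{n-1}{n-2},\qquad v=\sqrt{(n-1)(n-2)}\,\hat v,\qquad w=\sqrt{(n-1)(n+2)}\,\hat w .$$
Substitution gives
$$B=2\sqrt c\,v,\qquad J=-v^2+w^2+t^2+J(\mathcal T). \tag{3}$$
Here $J(\mathcal T)=-\mathcal T^2$ on totally symmetric and totally antisymmetric tensors, and $J(\mathcal T)=\frac12\mathcal T^2$ on tensors of mixed symmetry. In particular $J$ is non-degenerate on the traceless tensors. We write $\sigma$ for the totally symmetric part of $\mathcal T$.

The theories we consider are
$$S=\frac1{2\kappa}\int d^nx\sqrt{-g}\;F(R,H,N). \tag{4}$$
Let $R^I=(R,H)$, $B^I=(B,B_H)$ and $J^I=(J,J_H)$, with $I=1,\dots,r$. We take $r=1$ if $F$ does not depend on $H$, and $r=2$ otherwise.

Replace $F$ by $F(\chi,N)+\phi_I(R^I-\chi^I)$, with $\phi_I=(\Phi,\Psi)$. The new equations are $\chi^I=R^I$ and $\phi_I=\partial F/\partial\chi^I$, so this step needs no condition on the Hessian of $F$. After an integration by parts the Lagrangian is
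$$\Phi\tilde R+W(y,\phi,p),\qquad W=F(\chi,N)-\phi_I\chi^I+\phi_IJ^I(N)-B^I(N)\cdot p_I, \tag{5}$$
where $p_I=\partial\phi_I$ and $y=(\chi,N)$.

We take as variables an orthonormal frame, the scalars $\phi_I$ and the frame components of $y$. With $\pi^I=\partial W/\partial p_I$, the field equations are
$$\partial W/\partial y=0, \tag{6}$$
$$\tilde\nabla\cdot\pi^I-\partial W/\partial\phi_I=\delta^I_1\tilde R, \tag{7}$$
$$\Phi\tilde G_{\mu\nu}+(g_{\mu\nu}\Box-\tilde\nabla_\mu\tilde\nabla_\nu)\Phi+\tfrac12\pi^I_{(\mu}\partial_{\nu)}\phi_I-\tfrac12Wg_{\mu\nu}=0. \tag{8}$$
The last follows from the variation $\delta e_a{}^\mu=\frac12\delta g^{\mu\nu}e_{a\nu}$. These equations hold for any invariant function $W$ and any set of auxiliary fields $y$. Note that (7) and (8) involve $y$ only through the values of $W$, $\partial_\phi W$ and $\pi$.

## III. A simple Theory

We begin with a member of the 11-parameter family of [3]:
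$$F=f(R)+x^2-d\,v^2+\Phi_*\sigma^2,\qquad d>0,\quad\Phi_*>0. \tag{9}$$
Here and in Section IV we assume $n\geq4$, $f''\ne0$ and $\Phi=f'(R)>0$. Eliminating $\chi$ produces the potential $V(\Phi)=\Phi\chi-f(\chi)$. The connection equations are
$$x=w=t=0,\qquad \mathcal T=\sigma,\qquad v=-\frac{\sqrt c\,\partial\Phi}{\Phi+d},\qquad(\Phi-\Phi_*)\,\sigma=0 .$$
The trace equations are invertible for every $\Phi>0$, so the assumption of [3] holds.

If $\sigma=0$ we obtain the Scalar-Tensor theory
$$\Phi\tilde R-V(\Phi)-\frac{\omega(\Phi)}{\Phi}(\partial\Phi)^2 \tag{10}$$
with $\omega=-c\Phi/(\Phi+d)$.

The last connection equation is also solved by $\Phi\equiv\Phi_*$, with $\sigma$ free. Then (8) becomes
$$\tilde G_{\mu\nu}=-\frac{V(\Phi_*)}{2\Phi_*}\,g_{\mu\nu}, \tag{11}$$
and (7) becomes
$$\sigma^2=\delta(\Phi_*),\qquad \delta(\Phi):=\frac{nV(\Phi)}{(n-2)\Phi}-V'(\Phi). \tag{12}$$
In Lorentzian signature $\sigma^2$ takes both signs, so (12) can always be solved. Thus every Einstein metric obeying (11) is locally a solution of (9). By contrast, (10) admits the constant solution $\Phi_*$ only if $\delta(\Phi_*)=0$. The Metric-Affine theory therefore has a whole branch that the Scalar-Tensor theory lacks.

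## IV. Including all quadratic invariants

Now let $F=f(R)+\mathcal L_2$, where $\mathcal L_2$ is any invariant quadratic form in $N$. Its parity-even part is
$$\begin{aligned}&b_1S_{\alpha\mu\nu}S^{\alpha\mu\nu}+b_2S_{\alpha\mu\nu}S^{\mu\nu\alpha}+b_3S_\mu S^\mu+a_1Q_{\alpha\mu\nu}Q^{\alpha\mu\nu}+a_2Q_{\alpha\mu\nu}Q^{\mu\nu\alpha}\\&+a_3Q_\mu Q^\mu+a_4q_\mu q^\mu+a_5Q_\mu q^\mu+c_1Q_{\alpha\mu\nu}S^{\alpha\mu\nu}+c_2Q_\mu S^\mu+c_3q_\mu S^\mu,\end{aligned} \tag{13}$$
with $S_\mu=S_{\mu\nu}{}^\nu$, $Q_\mu=Q_{\mu\nu}{}^\nu$ and $q_\mu=Q^\nu{}_{\nu\mu}$. For $n=4$ we also allow the six parity-odd invariants [5]. We have
$$W=-V+(\Phi J+\mathcal L_2)(N)-B(N)\cdot\partial\Phi .$$

Let $\mathcal K(\Phi)$ be the kernel of the bilinear form $\Phi J+\mathcal L_2$. We call a value $\Phi>0$ **critical** if $B$ or $J$ does not vanish identically on $\mathcal K(\Phi)$.

### A. The kinetic coupling

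By Schur's lemma $\mathcal L_2$ does not mix $\mathcal T$ with the vectors. On $\mathbf V=(x,v,w,t)$ it is given by a symmetric matrix
$$M=\begin{pmatrix}m&\ell^T\\ \ell&M'\end{pmatrix},$$
whose parity-even entries are given in the Appendix. Every symmetric $M$ occurs, and in the parity-even case $t$ decouples. The connection equations are
$$A(\Phi)\mathbf V_\mu=\sqrt c\;e\,\partial_\mu\Phi,\qquad(\Phi J+\mathcal L_2)(\mathcal T,\cdot)=0, \tag{14}$$
where
$$A=\Phi\hat J+M,\qquad \hat J=\mathrm{diag}(0,-1,1,1),\qquad e=(0,1,0,0)^T.$$
If $m=0$ and $\ell=0$, then $x$ is the projective gauge mode and we delete it. With this convention no kernel vector of $A$ points purely along $x$.

When $\det A\not\equiv0$, define
$$U(\Phi)=A^{-1}e,\qquad K=U_v .$$
Substituting $\mathbf V=\sqrt c\,U\partial\Phi$ and $\mathcal T=0$ gives (10) with $\omega=c\Phi K$. This matrix form of the elimination is standard [7]. We now evaluate it in all cases.

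**(a) $m\ne0$, or $x$ is absent.** Eliminating $x$ replaces $M'$ by $M'-\ell\ell^T/m$. A rotation of $(w,t)$ then brings the matrix to the form
$$\begin{pmatrix}-(\Phi+d_0)&u_1&u_2\\u_1&\Phi+d_1&0\\u_2&0&\Phi+d_2\end{pmatrix}.$$
Hence $-1/K=\Phi+d_0+\sum_ju_j^2/(\Phi+d_j)$.

**(b) $m=0$ and $\ell\neq0$.** Now $x$ is a multiplier that confines $(v,w,t)$ to the plane $\ell^\perp$. If this plane is $v=0$, then $K=0$. Otherwise a rotation of $(w,t)$ gives it the basis $(1,\tau,0)$, $(0,0,1)$. In this basis the matrix is
$$\begin{pmatrix}-(\eta\Phi+d_0)&u_1\\u_1&\Phi+d_1\end{pmatrix},\qquad\eta=1-\tau^2,$$
so $-1/K=\eta\Phi+d_0+u_1^2/(\Phi+d_1)$.

For $n>4$ the last row and column are absent in both cases. For parity-even couplings in $n=4$ they decouple.

The determinant of $A$ vanishes identically only in case (b) with $\eta=d_0=u_1=0$. We call these couplings **frozen**. For them $(1,\tau,0)$, completed by a suitable $x$, lies in the kernel for every $\Phi$. All values of $\Phi$ are then critical.

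For all other couplings, either $\omega\equiv0$ or
$$\boxed{\;\omega=-\frac{c\,\Phi}{D(\Phi)},\qquad D=\eta\Phi+d_0+\sum_{j=1}^{s}\frac{u_j^2}{\Phi+d_j}\;} \tag{15}$$
with
$$\eta=1,\ s\le s_0\qquad\text{or}\qquad\eta<1,\ s\le s_0-1 .$$
Here $s_0=2$ if $n=4$ and parity-odd terms are allowed, and $s_0=1$ otherwise. Since $M$ is arbitrary, every such function with real constants and $D\not\equiv0$ occurs.

The Einstein-frame kinetic term is proportional to $\omega+c=c(D-\Phi)/D$. So the scalar has a healthy kinetic term exactly where $D>\Phi$ or $D<0$, and it has none if $D\equiv\Phi$.

We need one more property of $U$.

**Lemma.** *Suppose $\det A\not\equiv0$. If $U$ has a pole at a real $\Phi_*$, then so does $K$, and $\ker A(\Phi_*)$ contains a vector with non-zero $v$-component.*

*Proof.* Differentiating $AU=e$ gives $K'=-U^T\hat JU$, that is,
$$U_w^2+U_t^2=K^2-K'. \tag{16}$$
Let the pole of $U$ have order $j$. Its leading coefficient is a real kernel vector of $A(\Phi_*)$. Suppose the $v$-component of this vector vanishes. Since it does not point purely along $x$, the left side of (16) has a pole of order $2j$. But $K$ has a pole of order at most $j-1$, so the right side has order less than $2j$. This is a contradiction. ∎

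### B. Establishing the Equivalence

**Theorem 1.** *Let $n\ge4$, $f''\neq0$, and let $\mathcal L_2$ be arbitrary. Unless the couplings are frozen, there are finitely many critical values. For every vacuum solution with $\Phi>0$, one of the following holds on the whole spacetime:*

* **(A)** *The couplings are not frozen, $\Phi$ never meets a pole of $\omega$, and $(g,\Phi)$ solves the Scalar-Tensor theory (10), with $\omega$ as found in Section IV A.*
* **(B)** *$\Phi$ is a constant critical value $\Phi_*$, and $g$ solves (11).*

*Conversely, every pair of type (A) comes from a Metric-Affine solution, and every pair of type (B) does so locally.*

*Proof.* If the couplings are not frozen, let $\mathcal Z$ be the set of $\Phi$ at which $A$ or the traceless form in (14) is singular. It is finite, because $\det A\not\equiv0$ and $J$ is non-degenerate on traceless tensors. It contains all critical values.

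*Step 1.* Suppose that somewhere $\Phi$ takes a value $\Phi_*$ for which $\ker A(\Phi_*)$ contains a vector $Y$ with $Y_v\ne0$. Contracting (14) with $Y$ gives, everywhere,
$$\sqrt c\,Y_v\,\partial_\mu\Phi=(\Phi-\Phi_*)\,Y^T\hat J\,\mathbf V_\mu .$$
Along any curve this is a linear homogeneous equation for $\Phi-\Phi_*$ with smooth coefficient. Hence $\Phi\equiv\Phi_*$. Then $N\in\mathcal K(\Phi_*)$ and $W=-V$, so (8) is (11). The solution is of type (B). This step covers frozen couplings and, by the Lemma, every solution that meets a pole of $\omega$.

*Step 2.* In the remaining case $K$ is regular at all values taken by $\Phi$. The left side of the Scalar-Tensor scalar equation,
$$\mathcal E=\tilde R-V'+2cK\,\Box\Phi+cK'(\partial\Phi)^2,$$
is then continuous on spacetime. Let $O$ be the interior of $\Phi^{-1}(\mathcal Z)$.

Where $\Phi\notin\mathcal Z$, the solution of (14) is unique up to gauge, and the Scalar-Tensor equations hold. By continuity they hold everywhere outside $O$.

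On $O$ the field $\Phi$ is locally constant, so (8) is (11). This is also the Scalar-Tensor metric equation for constant $\Phi$, and it implies $\mathcal E=\delta(\Phi)$.

So the Scalar-Tensor metric equation holds everywhere, and $\mathcal E$ takes only finitely many values. Being continuous, $\mathcal E$ is constant. If $\mathcal E=0$, the solution is of type (A). Otherwise $O$ is the whole spacetime, $\Phi\equiv\Phi_*$, and (7) reads
$$\tilde\nabla\cdot B(N)+J(N)=V'-\tilde R,\qquad N\in\mathcal K(\Phi_*). \tag{17}$$
The right side is $-\mathcal E\neq0$, so $\Phi_*$ is critical and the solution is of type (B).

*Step 3: converse for (A).* Put $\mathcal T=0$ and $\mathbf V=\sqrt c\,U(\Phi)\partial\Phi$. This is smooth by the Lemma and solves (14). Using $K'=-U^T\hat JU$ we find
$$W=-V-cK(\partial\Phi)^2,\qquad\pi=-2cK\,\partial\Phi,\qquad\partial_\Phi W=-V'-cK'(\partial\Phi)^2 .$$
Therefore (7) and (8) are the equations of (10).

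*Step 4: converse for (B).* We must solve (17). Call its right side $h$, which we allow to be any smooth function, and work in a local orthonormal frame.

If $B(N_0)\ne0$ for some $N_0\in\mathcal K(\Phi_*)$, put $N=\lambda N_0$. Then (17) becomes
$$B(N_0)\cdot\partial\lambda+\lambda\,\tilde\nabla\cdot B(N_0)+\lambda^2J(N_0)=h .$$
This is an ordinary differential equation along a nowhere vanishing vector field, so it has local solutions.

Otherwise $B=0$ and $J\ne0$ on the invariant space $\mathcal K(\Phi_*)$. There $J$ must take both signs. If it were semidefinite, the quotient by its null space would be a finite-dimensional Lorentz representation with a definite invariant form. Such a representation is trivial, whereas rank-three tensors contain no trivial representation for $n\geq4$. So we can choose $J$-orthogonal $N_\pm\in\mathcal K(\Phi_*)$ with $J(N_\pm)=\pm1$. Then
$$N=\tfrac12(1+h)N_++\tfrac12(1-h)N_-$$
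has $J(N)=h$. ∎

For frozen couplings the theory is thus GR with a cosmological constant that is an integration constant, as in unimodular gravity [15]. For the other couplings we obtain a sharp criterion.

**Corollary.** *The Metric-Affine and Scalar-Tensor theories have the same vacuum solutions $(g,\Phi)$ if and only if every critical value in the range of $f'$ is a regular point of $\omega$ and a zero of $\delta$. This holds for all $f$ if and only if there is no critical value.*

Indeed, a pair of type (B) is also of type (A) exactly when $\omega$ is regular at $\Phi_*$ and $\delta(\Phi_*)=0$. For a given $\Phi_*$ one can always choose $f$ with $\delta(\Phi_*)\neq0$.

For the 11 couplings (13), the Appendix shows that the critical values are the positive roots of $\det A$ and the positive solutions of
$$\Phi=4(a_1+a_2),\qquad\Phi=b_1+b_2,\qquad4(4\Phi+2b_1-b_2)(\Phi+2a_1-a_2)=3(2\Phi+c_1)^2. \tag{18}$$
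Hence the equivalence of [3] holds for all $f$ exactly when $\det A\ne0$ for $\Phi>0$ and
$$\begin{gathered}a_1+a_2\le0,\qquad b_1+b_2\le0,\qquad2a_1\ge a_2,\qquad2b_1\ge b_2,\\ 4(2a_1-a_2)(2b_1-b_2)\ge3c_1^2 .\end{gathered} \tag{19}$$
These inequalities fail on an open set of couplings.

### C. Example: the $f(R)=R+\alpha R^2$ case

For $n=4$ we have
$$V=\frac{(\Phi-1)^2}{4\alpha},\qquad\delta=\frac{1-\Phi}{2\alpha\Phi}.$$
Each critical value $\Phi_*\ne1$ therefore adds to (10) all Einstein metrics with
$$\Lambda=\frac{(\Phi_*-1)^2}{8\alpha\Phi_*}.$$
For $\alpha>0$ these include de Sitter vacua, although the only constant solution of (10) has $\Phi=1$ and $\Lambda=0$.

On the Scalar-Tensor branch, generic parity-even couplings give
$$\omega=-\frac32\,\frac{\Phi(\Phi+d_1)}{(\Phi+d_0)(\Phi+d_1)+u_1^2}. \tag{20}$$
Only three combinations of the 11 couplings enter. The poles are simple unless the couplings are tuned, in line with [7]. This differs from the expressions of [3,6], whose denominators are squared.

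For instance, take $\mathcal L_2=\beta Q_\mu Q^\mu+\gamma S_\mu S^\mu$ with $256\beta+9\gamma\neq0$. Eliminating $x$ leaves
$$4\Phi_0\Big(v-\tfrac{\sqrt3}2w\Big)^2,\qquad \Phi_0=\frac{24\beta\gamma}{256\beta+9\gamma},$$
so that $\omega=-\frac32(\Phi+3\Phi_0)/(\Phi-\Phi_0)$.

### D. Including Matter

Matter that does not couple to the connection only adds $\kappa T_{\mu\nu}$ to the right side of (8). Steps 1, 3 and 4 are unchanged, since Step 4 allowed any function $h$. So for each critical value in the range of $f'$, every solution of GR with this matter, coupling $\kappa/\Phi_*$ and $\Lambda=V(\Phi_*)/2\Phi_*$ is locally a Metric-Affine solution.

In Step 2, $\mathcal E$ need no longer be locally constant on $O$. The alternative between (A) and (B) then holds locally on the dense open set $O\cup\{\Phi\notin\mathcal Z\}$.

## V. Including arbitrary functions

We return to the general action (4), with $n\ge3$ if $r=1$ and $n=4$ if $r=2$. The connection equations are now nonlinear. They may have several solutions, a continuum of solutions, or solutions only for special values of $\phi$ and $\partial\phi$.

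We call $F$ **tame** if it is smooth on an invariant open set and definable in the structure $\mathbb R_{\rm an,exp}$. This includes all functions built from polynomials by finitely many algebraic operations, real powers, exponentials and logarithms. Derivatives, images and sets defined by equations and inequalities are again definable.

We use analytic cell decomposition [16] in the following form. A definable subset of $\mathbb R^a\times\mathbb R^b$ is a finite disjoint union of embedded analytic submanifolds, called cells, such that:

* each cell projects onto a cell of $\mathbb R^a$ by a submersion with connected fibres;
* any two such projections are equal or disjoint;
* each cell of $\mathbb R^a$ is the graph of an analytic map over an open subset of a coordinate subspace.

Cells are locally closed, and a locally closed set with empty interior is nowhere dense. Consequently:

($*$) *A continuous map into a finite union of cells takes values in a single cell near each point of a dense open set.*

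### A. Establishing the Equivalence

Choose $k$ of the scalars, $0\le k\le r$, and label them by $i,j$. Label the others by $A$. Introduce $X_{ij}=p_i\cdot p_j$ and auxiliary scalars $\theta_A^i$, and write $z=(\phi,X,\theta)$. Consider the metric theories
$$\Phi\tilde R+\bar W,\qquad\bar W=P(z)+\mu^aC_a(z)+Z^A\cdot(p_A-\theta^i_Ap_i), \tag{21}$$
with multipliers $\mu^a$ and $Z^A$.

Let $\mathcal D$ be the set of values of $(\phi,p,W,\partial_\phi W,\pi)$ taken on the solutions of the algebraic equation (6). It is a definable invariant set that depends only on $F$. A solution of (21) is **admissible** if $(\phi,p,\bar W,\partial_\phi\bar W,\partial_p\bar W)$ lies in $\mathcal D$ at every point.

**Theorem 2.** *For every tame $F$ there is a finite list of theories (21) with the following properties.*

1. *For every solution of (4), near each point of a dense open set, $(g,\phi)$ extends to an admissible solution of a theory in the list, with the $p_i$ linearly independent.*
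2. *Every admissible solution of a theory in the list comes from a solution of (4) near each point of a dense open set.*
3. *For a theory in the list with no multipliers, every solution with independent gradients is admissible.*

The proof treats $W$ as a generating family and differentiates its critical values on strata. This kind of argument is familiar from tame optimization [17].

*Proof.* Let $\mathcal C$ be the set of points $(y,\phi,p)$ at which $\partial_yW=0$, the chosen $p_i$ are independent, and $p_A=\theta^i_Ap_i$ for some $\theta$. There are finitely many such sets, one for each choice of scalars, and each is definable.

*Step 1: a differential identity.* Apply an infinitesimal Lorentz transformation to $W$. Since $\partial_yW=0$ on $\mathcal C$, invariance gives
$$0=\pi^I\wedge p_I=(\pi^i+\theta^i_A\pi^A)\wedge p_i .$$
By Cartan's lemma there is a unique symmetric $\lambda^{ij}$ with
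$$\pi^i+\theta^i_A\pi^A=2\lambda^{ij}p_j. \tag{22}$$
On any submanifold of $\mathcal C$ we have $dW=\partial_{\phi_I}W\,d\phi_I+\pi^I\cdot dp_I$. Inserting $p_A=\theta^i_Ap_i$ and (22) gives
$$dW=\partial_{\phi_I}W\,d\phi_I+\lambda^{ij}dX_{ij}+(\pi^A\cdot p_i)\,d\theta^i_A. \tag{23}$$

*Step 2: the list.* Decompose the graph of the map $z$ on $\mathcal C$ into cells, projecting onto the $z$-coordinates. Take one cell, and let $\Sigma$ be its projection.

By (23), $dW$ vanishes along the fibres, and these are connected. Hence $W=P(z)$ on the cell, for a smooth function $P$ on $\Sigma$. Write $\Sigma$ as a graph,
$$C_a:=z_a-\zeta_a(z_{\rm free})=0,$$
and regard $P$ as a function of $z_{\rm free}$.

The projection is a submersion, so the covector on the right of (23) agrees with $dP$ on the tangent space of $\Sigma$. Therefore
$$\big(\partial_{\phi_I}W,\ \lambda^{ij},\ \pi^A\cdot p_i\big)=\partial_zP+\mu^a\,\partial_zC_a, \tag{24}$$
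where $\mu^a$ is the component of that covector along $dz_a$. Each cell thus defines one theory (21), and there are finitely many cells.

*Step 3: proof of 1.* Take a solution of (4). On a dense open set the rank $k$ of the gradients $p_I$ is locally constant. In a local frame the solution then maps into one of the sets $\mathcal C$, and by ($*$) we may assume that it maps into a single cell.

Define $\theta$ and $\mu^a$ as above, and put $Z^A=\pi^A$. These fields are smooth. The $\mu$ and $Z$ equations of (21) hold by construction, and the $\theta$ equation is the last entry of (24). Moreover, (22) and (24) give
$$\bar W=W,\qquad\partial_\phi\bar W=\partial_\phi W,\qquad\frac{\partial\bar W}{\partial p_A}=\pi^A,\qquad\frac{\partial\bar W}{\partial p_i}=2\lambda^{ij}p_j-\theta^i_A\pi^A=\pi^i .$$
So the solution is admissible, and (7) and (8) for $W$ are the same equations as for $\bar W$.

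*Step 4: proof of 2.* Decompose the graph of the map from $\{\partial_yW=0\}$ onto $\mathcal D$ into cells, projecting onto $\mathcal D$. By ($*$), near each point of a dense open set the data of an admissible solution lie in one cell of $\mathcal D$. A submersion has smooth local sections, so these data lift to a smooth $y$. This $y$ solves (6) and reproduces $W$, $\partial_\phi W$ and $\pi$. Hence (7) and (8) hold as well.

*Step 5: proof of 3.* With no multipliers, $k=r$ and $\Sigma$ is open. By Witt's theorem, two independent $r$-tuples with the same Gram matrix $X$ are related by an element of $O(1,n-1)$. Since $n-r\ge2$, there is a non-null vector orthogonal to the tuple, and a reflection in it fixes the sign of the determinant.

So any $(\phi,p)$ with independent gradients and $z\in\Sigma$ is a Lorentz transform of the $(\phi,p)$ of a point of the cell. At that point the data of $P$ lie in $\mathcal D$ by Step 3, and $\mathcal D$ is invariant. ∎

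For $r=1$ the list is easy to read off. The variables are $z=(\Phi,X)$ when $k=1$, and a cell with constant $\Phi$ supports no solution with $\partial\Phi\ne0$. Three possibilities remain:

* **k-essence** [18], with Lagrangian $\Phi\tilde R+P(\Phi,X)$, when $\Sigma$ is open;
* **mimetic gravity** [19,20], with Lagrangian $\Phi\tilde R+P(\Phi)+\mu\,(X-X_0(\Phi))$, when $\Sigma$ is a curve;
* **GR**, with constant $\Phi$ and $\Lambda=-P(\Phi)/2\Phi$, when $k=0$ and $\Phi\neq0$.

Matter that does not couple to the connection leaves the list and the proof unchanged.

### B. Every k-essence Theory occurs

The first entry of this list cannot be narrowed. Let $n\geq4$, let $N_\perp$ be the part of (2) made of $t$ and $\mathcal T$, and put $\varphi=-x^2$. Dimensionful constants are suppressed.

**Theorem 3.** *For any smooth $P(\Phi,X)$, the vacuum Metric-Affine theory*
$$F=\varphi\,(R-J)+P(\varphi,w^2)+B\cdot w+N_\perp^2, \tag{25}$$
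*restricted to $\varphi>0$, has the same solutions $(g,\Phi=\varphi)$ as $\Phi\tilde R+P(\Phi,(\partial\Phi)^2)$ with $\Phi>0$.*

*Proof.* By (1), up to a divergence,
$$F=\varphi\tilde R+P(\varphi,w^2)+B\cdot(w-\partial\varphi)+N_\perp^2 .$$
The equations for $N_\perp$, for $B=2\sqrt c\,v$ and for $w$ give
$$N_\perp=0,\qquad w=\partial\varphi,\qquad B=-2P_X\,\partial\varphi .$$
These fields are thus auxiliary, and eliminating them leaves the k-essence Lagrangian. The vector $x$ is non-zero and enters only through $\varphi$, so its equation is equivalent to the $\varphi$ equation. Conversely, given a k-essence solution, take $x$ to be $\sqrt\Phi$ times any unit timelike vector field. ∎

Mimetic branches occur too. In (25), replace the part $\sigma^2$ of $N_\perp^2$ by $\sigma^2\,(w^2-X_0(\varphi))$. The $\sigma$ equation becomes $(X-X_0)\,\sigma=0$. One branch is k-essence, with $\sigma=0$. The other is mimetic, with multiplier $\mu=\sigma^2$.

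### C. Example: the $f(R,H)+\mathcal L_2$ case

Let $n=4$, and let $f$ have a non-degenerate Hessian and Legendre transform $V(\Phi,\Psi)$. Substituting (2) gives
$$B_H=\sqrt6\,t,\qquad J_H=-2\,v\cdot t+J_H(\mathcal T).$$
Take case (a) of Section IV A, and let $M'$ denote the matrix after $x$ has been eliminated. Eliminating $w$ leaves, on $(v,t)$, the matrix
$$\Xi=\begin{pmatrix}-(\Phi+h_1)&-(\Psi+h_2)\\-(\Psi+h_2)&\Phi+h_3\end{pmatrix},$$
where
$$h_1=-M'_{vv}+\frac{M'^{\,2}_{vw}}{\Phi+M'_{ww}},\qquad h_2=-M'_{vt}+\frac{M'_{vw}M'_{wt}}{\Phi+M'_{ww}},\qquad h_3=M'_{tt}-\frac{M'^{\,2}_{wt}}{\Phi+M'_{ww}} .$$
Put $\Delta=-\det\Xi$. Where the connection equations are non-degenerate, the metric Lagrangian is
$$\Phi\tilde R-V+\frac{3}{2\Delta}\Big[(\Phi+h_3)(\partial\Phi)^2+2(\Psi+h_2)\,\partial\Phi\cdot\partial\Psi-(\Phi+h_1)(\partial\Psi)^2\Big]. \tag{26}$$
This extends the two-scalar theory of [11] to non-metricity.

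For $\Phi>0$ the Einstein-frame field metric is a positive multiple of $\mathrm{diag}(1/\Phi,0)+\Xi^{-1}$. Its lower diagonal entry is $(\Phi+h_1)/\Delta$ and its determinant is $h_1/(\Phi\Delta)$. Both scalars therefore have healthy kinetic terms exactly where
$$h_1\Delta>0,\qquad(\Phi+h_1)\Delta>0 .$$
For $\mathcal L_2=0$ we have $h_1=0$, and only one scalar has a kinetic term, as in [9].

The extra branches can now be dynamical. The tensor $\sigma$ appears only in the term $(4a_1+4a_2-\Phi)\sigma^2$. On the branch $\Phi\equiv4(a_1+a_2)$, the $\Phi$ equation is solved by choosing $\sigma^2$. The remaining equations are those of (26) with $\Phi$ held fixed, which is GR with a minimally coupled scalar $\Psi$.

## VI. Conclusions

The reduction of extended Metric-Affine $f(R)$ gravity to a metric theory depends neither on the quadratic form of the Lagrangian nor on the invertibility of the connection equations. For any tame $F(R,H,N)$, the metric couples on every branch to at most two scalars and their multipliers. A single Scalar-Tensor theory must, however, be replaced by a finite list. For $f(R)+\mathcal L_2$ we found this list exactly, including the parity-odd terms whose role was left open in [3].

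Theorem 2 is local and does not describe how branches join. Only for the quadratic theory in vacuum have we proved a global alternative. On degenerate branches some components of the distortion remain undetermined, and we make no claim about their stability. It would be interesting to see whether matter with hypermomentum fixes these components or removes the branches.

## Appendix

### A. The coefficients

Insert the vectors $x,v,w$ of (2) and put $\xi=\hat w-\hat v-x$. Then
$$S_{\mu\nu\alpha}=\tfrac12(g_{\alpha\nu}\xi_\mu-g_{\alpha\mu}\xi_\nu),\qquad Q_{\nu\alpha\mu}=2(g_{\alpha\mu}x_\nu+g_{\alpha\nu}\hat w_\mu+g_{\mu\nu}\hat w_\alpha).$$
The traces are
$$S_\mu=\tfrac{n-1}2\xi_\mu,\qquad Q_\mu=2nx_\mu+4\hat w_\mu,\qquad q_\mu=2x_\mu+2(n+1)\hat w_\mu,$$
and the remaining invariants are
$$S_{\alpha\mu\nu}S^{\alpha\mu\nu}=\tfrac{n-1}2\xi^2,\qquad S_{\alpha\mu\nu}S^{\mu\nu\alpha}=-\tfrac{n-1}4\xi^2,\qquad Q_{\alpha\mu\nu}S^{\alpha\mu\nu}=(n-1)(x-\hat w)\cdot\xi,$$
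$$Q_{\alpha\mu\nu}Q^{\alpha\mu\nu}=4\big[nx^2+4x\cdot\hat w+2(n+1)\hat w^2\big],$$
$$Q_{\alpha\mu\nu}Q^{\mu\nu\alpha}=4\big[x^2+2(n+1)x\cdot\hat w+(n+3)\hat w^2\big].$$
Substitution into (13) gives $M$.

Every positive root of $\det A$ is critical. Indeed, a kernel vector either has a $v$-component, so that $B\ne0$, or has none, in which case $\hat J$ is positive on it.

### B. The traceless sector

On totally symmetric tensors, $S=0$ and $Q=2\sigma$, so
$$\Phi J+\mathcal L_2=(4a_1+4a_2-\Phi)\,\sigma^2 .$$
On totally antisymmetric tensors, including the axial vector for $n=4$, we have $Q=0$ and $S=N$, so
$$\Phi J+\mathcal L_2=(b_1+b_2-\Phi)\,N^2 .$$

On traceless tensors of mixed symmetry, the cyclic identities give
$$N=-Q-2S,\qquad S_{\alpha\mu\nu}S^{\mu\nu\alpha}=-\tfrac12S^2,\qquad Q_{\alpha\mu\nu}Q^{\mu\nu\alpha}=-\tfrac12Q^2 .$$
The tensor $\check Q_{\alpha\mu\nu}=Q_{[\alpha\mu]\nu}$ has the same symmetries as $S$, determines $Q$, and obeys $\check Q^2=\frac34Q^2$. Hence
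$$\Phi J+\mathcal L_2=\big(2\Phi+b_1-\tfrac12b_2\big)S^2+(2\Phi+c_1)\,S\cdot\check Q+\tfrac23(\Phi+2a_1-a_2)\,\check Q^2 .$$
The vanishing of the discriminant is the last equation in (18).

The $2\times2$ matrix multiplying $\Phi$ is positive definite. So both roots are real, and $J$ is non-zero on the corresponding kernels. Neither root is positive exactly when the matrix at $\Phi=0$ is positive semidefinite. This gives the last three inequalities in (19).
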